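\documentclass[11pt]{amsart}
\usepackage{amssymb,amsfonts}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\TT}{\mathcal{T}_+}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\norm}[1]{\Vert #1 \Vert}

\begin{document}

\title{An $E_0$-Semigroup Can Be Seen in Its Operator Algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract} \noindent
We prove that the semicrossed products of two $E_0$-semigroups on factors are isometrically isomorphic if and only if the semigroups are cocycle conjugate after a rescaling of time. We also show that a continuous product system of Hilbert spaces, of any type, is determined up to rescaling by its tensor algebra and by its Hardy algebra.\\
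\textit{2020 subject classification:} 47L55, 47L65, 46L55, 46L57.
\end{abstract}

\maketitle

\section{Introduction}

An $E_0$-semigroup on a von Neumann algebra $M$ is a continuous one-parameter semigroup $\alpha$ of unital normal $*$-endomorphisms. Together with the shifts on the half line it generates a non selfadjoint, weak$^*$ closed algebra $M\rtimes_\alpha\R_+$, the \emph{semicrossed product}. For a flow of automorphisms this is the analytic crossed product.

For $M=B(H)$ the semigroup is described by a continuous product system $E=(E_t)$ of Hilbert spaces \cite{ArvBook}. The semicrossed product is then an amplification of the algebra $H^\infty(E)$ generated by the creation operators on $L^2(E)$. This algebra and its norm closed version $\TT(E)$ are continuous analogues of the algebras of a quiver with one vertex, with $E_t$ in place of the span of the paths of length $t$.

Whether such algebras remember the data that define them is a question going back to Arveson \cite{Arv67}. In discrete time much is known. Solel \cite{Sol} and Katsoulis and Kribs \cite{KK} recovered a quiver from its algebra. Muhly and Solel \cite{MS} treated aperiodic correspondences, and Davidson and Katsoulis \cite{DKat} treated maps of topological spaces. For a single unital endomorphism of a $C^*$-algebra, isometric isomorphism of semicrossed products is equivalent to outer conjugacy. Davidson and Kakariadis \cite{DKak} proved this for injective endomorphisms, and Katsoulis and Ramsey \cite{KR} proved it in general. Subproduct systems of Hilbert spaces are handled in \cite{SS,DRS,HS}. In continuous time the closest result we know is Muhly's theorem \cite{Muh} that an ergodic flow is essentially determined by its (commutative) Hardy spaces.

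In this paper we solve the isometric problem in continuous time for all factors with separable predual. Theorem~\ref{main} says that
\[
M\rtimes_\alpha\R_+\cong N\rtimes_\beta\R_+
\quad\Longleftrightarrow\quad
\begin{array}{l}\alpha\text{ is cocycle conjugate to }(\beta_{ct})_{t\ge0}\\ \text{for some }c>0.\end{array}
\]
Here the isomorphism is only assumed to be isometric. The constant $c$ cannot be avoided, since rescaling time does not change the algebra. Thus, up to the unit of time, the classification of $E_0$-semigroups on factors is the same problem as the classification of these algebras. Theorem~\ref{product} is the corresponding statement for $\TT(E)$ and $H^\infty(E)$. To our knowledge these results are new even for flows and for $M=B(H)$.

The discrete proofs use characters, or the Fourier coefficients of degrees $0$ and $1$. Neither tool is available here. There is no first positive degree, and $\TT(E)$ has no characters when $E$ has no units. Instead we compare two ways of splitting a product $a^*b$ into an analytic and a coanalytic part, one for each semigroup. The splittings differ by a constant, and the constants define a homomorphism $\chi$ into $M$. If $\chi\neq0$, the two gauge groups act on a common disc and we use them to make $\chi$ vanish. If $\chi=0$, the gauge groups commute. Each notion of time is then an increasing function of the other, and Lebesgue's differentiation theorem forces this function to be linear.

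Correcting an isomorphism by gauge automorphisms is the ``disc trick'' of \cite{SS,DRS}. The maps $\partial_\xi$ below are slices of a continuous version of Voiculescu's free difference quotient \cite{Voi}. We do not treat non isometric isomorphisms, or algebras with a centre. For the latter the statement would have to change, because central summands can be rescaled separately.

The selfadjoint counterpart of $\TT(E)$ is Arveson's spectral $C^*$-algebra, whose $K$-theory vanishes for every $E$ \cite{Hir}. As with quivers, the non selfadjoint algebra retains information that the $C^*$-algebraic invariants lose.

\section{Preliminaries}

Throughout, $M$ is a factor acting on a separable Hilbert space $H$.

\begin{definition}
An \emph{$E_0$-semigroup} on $M$ is a semigroup $(\alpha_t)_{t\geq0}$ of unital normal $*$-endomorphisms such that $\alpha_0=\id$ and each map $t\mapsto\alpha_t(x)$ is weak$^*$ continuous. A \emph{cocycle} for $\alpha$ is a weakly continuous family of unitaries $U_t\in M$ with $U_{r+t}=U_r\alpha_r(U_t)$. An $E_0$-semigroup $\beta$ on $N$ is \emph{cocycle conjugate} to $\alpha$ if, for some cocycle $U$, a $*$-isomorphism of $N$ onto $M$ carries $\beta_t$ to $\mathrm{Ad}\,U_t\circ\alpha_t$ for all $t$. We put $\beta^c_t=\beta_{ct}$.
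\end{definition}

Each $\alpha_t$ is injective, and $t\mapsto\alpha_t(x)$ is strongly continuous. On $\HH=L^2(\R_+,H)$ let $S_t$ be the right shift by $t$, and let $(\pi(x)\omega)(r)=\alpha_r(x)\omega(r)$. We usually write $x$ for $\pi(x)$, so that
\[ xS_t=S_t\alpha_t(x). \]
The semicrossed product $\A=M\rtimes_\alpha\R_+$ is the weak$^*$ closed span of the operators $S_tx$. It lies in $B(L^2(\R_+))\bar\otimes M$, so it does not depend on $H$.

For $f\in L^1(\R_+)$ put $S(f)=\int f(t)S_t\,dt$, and let $e_n=S(n1_{[0,1/n]})$. Then $e_n\to1$ strongly. Let $D$ be multiplication by the variable $r$, and let $Q_t=1-S_tS_t^*$ be multiplication by $1_{[0,t)}$. We have
\begin{equation}\label{tri}
Q_ta=Q_taQ_t\qquad(a\in\A).
\end{equation}

The \emph{gauge group} $\gamma_u=\mathrm{Ad}\,e^{iuD}$ satisfies $\gamma_u(S_tx)=e^{iut}S_tx$. For $\tau>0$ define a normal contraction of $B(\HH)$ by
\[ P_\tau(Z)=\int_\R k_\tau(u)\gamma_u(Z)\,du,\qquad k_\tau(u)=\frac{\tau}{\pi(\tau^2+u^2)} . \]
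Since $P_\tau(S_tx)=e^{-\tau t}S_tx$, the map $P_\tau$ restricts to an endomorphism of $\A$, and $e^{-\tau D}a=P_\tau(a)e^{-\tau D}$ for $a\in\A$.

\begin{lemma}\label{eigen}
If $a\in\A$ and $\gamma_u(a)=e^{iut}a$ for all $u$, where $t\geq 0$, then $a\in S_tM$. Also $\A\cap\A^*=M$.
\end{lemma}

\begin{proof}
Checking on generators, we see that $aS_r=S_r(\id\otimes\alpha_r)(a)$ for all $a\in\A$. For $a$ as in the statement, $Q_ta=0$ and $b=S_t^*a$ commutes with $e^{iuD}$. So $b$ is multiplication by a bounded $M$-valued function, and $b(q+r)=\alpha_r(b(q))$ for each $r$ and almost every $q$. Put $x_\epsilon=\epsilon^{-1}\int_0^\epsilon b(q)\,dq$. Then $\pi(x_\epsilon)$ is multiplication by $r\mapsto\epsilon^{-1}\int_r^{r+\epsilon}b(q)\,dq$, which tends weak$^*$ to $b$ as $\epsilon\to0$. Hence $b\in\pi(M)$ and $a=S_tb$.

By \eqref{tri}, an element of $\A\cap\A^*$ commutes with every $Q_t$, so it is fixed by $\gamma$.
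\end{proof}

The role of the Fock space is played by the Hilbert $W^*$-module $X$ of all operators $\xi:H\to\HH$ with $\xi y=(1\otimes y)\xi$ for $y\in M'$. Given an orthonormal basis $(f_k)$ of $L^2(\R_+)$, these are the strongly convergent sums $\xi=\sum f_k\otimes x_k$ with $x_k\in M$. We think of $\xi$ as a square integrable $M$-valued function. If $\sigma$ is a normal representation of $M$ on $K$, we write
\[ \xi^\sigma=\sum f_k\otimes\sigma(x_k):K\to L^2(\R_+,K). \]
By composition, $\A$ and $\A^*$ act on $X$ from the left and $M$ acts from the right.

Put $X_t=Q_tX$ and $X_c=\bigcup_tX_t$. Let $X_0$ be the space of those $\xi$ for which
\[ \norm{\xi}_0=\sum_{n\geq0}\norm{(1-Q_n)\xi}<\infty . \]
Then $X_c$ is dense in $X_0$. By \eqref{tri}, $a^*X_t\subseteq X_t$ and $\norm{a^*\xi}_0\le\norm a\norm\xi_0$ for $a\in\A$.

For $\xi\in X_0$ define $\ell_\xi\omega=\int_0^\infty S_r(\xi^\pi\omega)(r)\,dr$. Informally, $\ell_\xi=\int S_r\xi(r)\,dr$. The Cauchy--Schwarz inequality gives
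\begin{equation}\label{bound}
\norm{\ell_\xi}\le\sqrt t\,\norm\xi\quad(\xi\in X_t),\qquad \norm{\ell_\xi}\le\norm\xi_0\quad(\xi\in X_0).
\end{equation}
The same estimates hold with a row $(\xi_k)$ in place of $\xi$ and the row $(\ell_{\xi_k})$ in place of $\ell_\xi$. The map $\ell$ is weak$^*$ continuous on each $X_t$, and $\ell_{f\otimes x}=S(f)x$. Hence $\ell_\xi\in\A$, and
\begin{equation}\label{module}
\ell_{S_tx\xi y}=S_tx\,\ell_\xi\,y,\qquad\gamma_u(\ell_\xi)=\ell_{e^{iuD}\xi}\qquad(x,y\in M).
\end{equation}
By Plancherel's theorem,
\begin{equation}\label{planch}
\int_\R\norm{\gamma_u(\ell_\xi)\omega}^2\,du=2\pi\norm{\xi^\pi\omega}^2 .
\end{equation}
In particular $\ell$ is injective.

We say that $a\in\A$ has \emph{symbol} $\zeta\in X$ if $Q_ta=Q_t\ell_{Q_t\zeta}$ for all $t$. For example, $\ell_\xi$ has symbol $\xi$.

\begin{lemma}\label{symbol}
\begin{itemize}
\item[(1)] The pairs $(a,\zeta)$ such that $a$ has symbol $\zeta$ form a weak$^*$ closed left $\A$-submodule of $\A\oplus X$, invariant under $(\gamma_u,e^{iuD})$. Each of $a,\zeta$ determines the other.
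\item[(2)] The unit ball of $\ell(X_0)$ is weak$^*$ dense in the unit ball of $\A$, and likewise for matrices.
\end{itemize}
\end{lemma}

\begin{proof}
The set of pairs is weak$^*$ closed because $\zeta\mapsto\ell_{Q_t\zeta}$ is weak$^*$ continuous. By \eqref{tri} and \eqref{module} it is invariant under the gauge group and under each $S_tx$, hence under $\A$. Integrating against $k_\tau$ gives $P_\tau(a)=\ell_{e^{-\tau D}\zeta}$, so $a$ determines $\zeta$. Clearly $\zeta$ determines $a$.

For any $a\in\A$ the element $ae_n$ has a symbol, so $P_\tau(ae_n)\in\ell(X_0)$. Letting $\tau\to0$ and then $n\to\infty$ proves (2).
\end{proof}

The next lemma is the splitting mentioned in the introduction.

\begin{lemma}\label{split}
For $\xi\in X_0$ there is a bounded, weak$^*$ continuous linear map $\partial_\xi:\A\to\A$ such that
\begin{equation}\label{leib}
\ell_\xi^*a=\partial_\xi a+(\ell_{a^*\xi})^*\qquad(a\in\A).
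\end{equation}
As $\tau\to\infty$, both $P_\tau(\ell_\xi)$ and $P_\tau(\partial_\xi a)$ tend to $0$ in norm. Moreover $\partial_\xi\ell_\zeta=\ell_{\ell_\xi^*\zeta}$ for $\zeta\in X_0$. In particular $\ell_\xi^*\ell_\xi=d+d^*$ with $d=\ell_{\ell_\xi^*\xi}$.
\end{lemma}

\begin{proof}
Define $\partial_\xi a$ by \eqref{leib}. Its norm is at most $2\norm\xi_0\norm a$. It is weak$^*$ continuous in $a$, and also in $\xi$ when $\xi$ ranges over some $X_t$. So to see that it lies in $\A$ we may take $\xi=f\otimes y$ and $a=S_tx$. Splitting the integral $\int\overline{f(r)}y^*S_r^*S_tx\,dr$ at $r=t$ gives
\begin{equation}\label{partial}
\partial_{f\otimes y}(S_tx)=\int_0^t\overline{f(r)}\,y^*S_{t-r}x\,dr\in\A .
\end{equation}

Since $\norm{k_\tau}_2^2=1/(2\pi\tau)$, formula \eqref{planch} and the Cauchy--Schwarz inequality give $\norm{P_\tau(\ell_\xi^*Z)}\le\tau^{-1/2}\norm\xi\norm Z$ for all $Z\in B(\HH)$. This proves the two limits.

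Finally, compare \eqref{leib} for $\ell_\xi^*\ell_\zeta$ with the adjoint of \eqref{leib} for $\ell_\zeta^*\ell_\xi$. We find that $\partial_\xi\ell_\zeta-\ell_{\ell_\xi^*\zeta}\in\A\cap\A^*=M$. This element is fixed by $P_\tau$, so it is $0$.
\end{proof}

Let $\A_0$ be the norm closure of the algebra $M+\ell(X_c)$. It contains $\ell(X_0)$ and every $S(f)$.

\begin{lemma}\label{integral}
Let $\sigma:\A_0\to B(K)$ be a contractive unital homomorphism that is normal on $M$. Then
\begin{equation}\label{polar}
\norm{\sigma(\ell_\zeta)k}\le\sqrt t\,\norm{\sigma(|\zeta|)k}\qquad(\zeta\in X_t,\ k\in K),
\end{equation}
where $|\zeta|=(\zeta^*\zeta)^{1/2}\in M$. There is a strongly continuous semigroup of contractions $V_t$ in the strong closure of $\sigma(\A_0)$, with $V_0$ a projection, such that
\[ \sigma(x)V_t=V_t\sigma(\alpha_t(x)),\qquad \sigma(\ell_\xi)k=\int_0^\infty V_r(\xi^\sigma k)(r)\,dr\quad(\xi\in X_0). \]
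In particular $\xi\mapsto\sigma(\ell_\xi)$ is weak$^*$ continuous on each $X_t$.
\end{lemma}

\begin{proof}
The polar decomposition $\zeta=\zeta_0|\zeta|$, with $\zeta_0\in X_t$ and $\norm{\zeta_0}\le1$, gives \eqref{polar}.

The map $f\mapsto\sigma(S(f))$ is a contractive representation of the convolution algebra $L^1(\R_+)$. A weak cluster point $V_0$ of $(\sigma(e_n))$ is a two-sided unit for its range. So $V_0$ is a contractive idempotent, namely the projection onto the closed span of the vectors $\sigma(S(f))k$. It follows that $V_t=\lim_n\sigma(S_te_n)$ exists strongly, that $V_t$ is a strongly continuous semigroup, and that $\sigma(S(f))=\int f(t)V_t\,dt$.

This proves the integral formula for finite sums $\sum f_k\otimes x_k$. It extends to $X_t$ by applying \eqref{polar} to the tails of the series, and then to $X_0$ by density. Applied to $x\ell_{f\otimes1}=\ell_{x(f\otimes1)}$ for all $f$ of compact support, it gives the covariance relation.
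\end{proof}

We shall also use the basic properties of the Arveson spectrum of an operator with respect to a unitarily implemented action of $\R^2$ \cite{Arv74}. The operators with spectrum in a given closed set form a weak$^*$ closed subspace. Taking adjoints reflects the spectrum in the origin. The spectrum of a product lies in the closure of the sum of the spectra. Only $0$ has empty spectrum.

\section{Isomorphic Semicrossed Products}

Fix an isometric isomorphism $\Phi$ of $\A=M\rtimes_\alpha\R_+$ onto $N\rtimes_\beta\R_+$. The unitaries of $M$ are exactly the invertible contractions of $\A$ whose inverses are contractions. Hence $\Phi$ restricts to a $*$-isomorphism of $M$ onto $N$. Until Theorem~\ref{main} we assume that $M$ is infinite dimensional.

We use $\Phi$ to identify $N$ with $M$ and the two algebras with each other. Thus one Banach algebra $\A$ acts isometrically on two spaces: the space $\HH$ of $\alpha$ and the space $\KK$ of $\beta$. The objects belonging to $\beta$ are named as follows:
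\[
\begin{array}{c|cccccccccc}
\alpha&\HH&S_t&X&\ell_\xi&\A_0&\gamma&\partial&D&Q_t&\pi\\ \hline
\beta&\KK&T_s&Y&m_\eta&\B_0&\gamma'&\partial'&D'&Q'_s&\pi'
\end{array}
\]
The maps $P_\tau$ always refer to $\alpha$. Adjoints depend on the space, so we say where an identity involving them holds. For $\xi\in X$ the element $a^*\xi$ is computed on $\HH$, and for $\eta\in Y$ the element $a^*\eta$ is computed on $\KK$.

\begin{lemma}\label{normal}
The two weak$^*$ topologies of $\A$ coincide.
\end{lemma}

\begin{proof}
By compactness and the Krein--Smulian theorem it suffices to prove the following: if a bounded net $a_i$ converges weak$^*$ to $a$ on $\HH$ and to $\tilde a$ on $\KK$, then $\tilde a=a$.

Fix $\xi\in X_c$ and $t>0$. For every $b\in\A$ we have $b\ell_\xi-\ell_{Q_tb\xi}\in S_t\A$. Indeed, this follows from \eqref{module} for $b=S_rx$, and $S_t\A$ is weak$^*$ closed on $\HH$. So
\[ a_i\ell_\xi=\ell_{Q_ta_i\xi}+S_tb_i \]
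for a bounded net $b_i$ in $\A$. By Lemma~\ref{integral}, the first term on the right converges weak$^*$ on $\KK$ to $\ell_{Q_ta\xi}$. Taking limits on $\KK$ along a subnet, we get $\tilde a\ell_\xi=\ell_{Q_ta\xi}+S_tb$ for some $b\in\A$. Hence $Q_t\tilde a\ell_\xi=Q_ta\ell_\xi$ on $\HH$, for all $t$ and $\xi$. Taking $\ell_\xi=e_n$ and letting $t,n\to\infty$ gives $\tilde a=a$.
\end{proof}

\begin{lemma}\label{transfer}
For $\xi\in X_0$ and $\eta\in Y_0$, the identity
\begin{equation}\label{both}
\ell_\xi^*m_\eta=\partial_\xi m_\eta+(\ell_{m_\eta^*\xi})^*
\end{equation}
holds on $\KK$ as well as on $\HH$.
\end{lemma}

\begin{proof}
Choose a projection $p\in M$ and $z\in M$ with $z^*z=p$ and $zz^*=1-p$. For $a,d\in p\A p$ and $\epsilon>0$ put $Z=p-\epsilon d+\sqrt\epsilon\,za$. On either space,
\[ Z^*Z=p+\epsilon(a^*a-d-d^*)+\epsilon^2d^*d . \]
So $a^*a\le d+d^*$ if and only if $\norm Z^2\le1+\epsilon^2\norm d^2$ for all $\epsilon>0$. Consequently this inequality holds on $\HH$ if and only if it holds on $\KK$.

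Let $R(\xi,\eta)$ be the left side of \eqref{both} minus the right side, computed on $\KK$. Assume first that $\xi=p\xi p$ and $\eta=p\eta p$. By Lemma~\ref{split} there are $d_1,d_2\in p\A p$ such that $\ell_\xi^*\ell_\xi=d_1+d_1^*$ on $\HH$ and $m_\eta^*m_\eta=d_2+d_2^*$ on $\KK$. Then $m_\eta^*m_\eta\le d_2+d_2^*$ on $\HH$. For $\lambda\in\C$ put
\[ a=\lambda\ell_\xi+m_\eta,\qquad d=|\lambda|^2d_1+\bar\lambda\,\partial_\xi m_\eta+\lambda\,\ell_{m_\eta^*\xi}+d_2 . \]
By \eqref{leib}, $a^*a\le d+d^*$ on $\HH$, and therefore on $\KK$. On $\KK$ the terms not involving $\lambda$ cancel, and we are left with
\[ \bar\lambda R(\xi,\eta)+\lambda R(\xi,\eta)^*\le|\lambda|^2(d_1+d_1^*-\ell_\xi^*\ell_\xi). \]
Letting $\lambda\to0$ along every ray gives $R(\xi,\eta)=0$.

In general, $R(\xi x,\eta y)=x^*R(\xi,\eta)y$ and $R(x\xi,\eta)=R(\xi,x^*\eta)$ for $x,y\in M$. With $z_1=p$ and $z_2=z$ we have $\sum_kz_kz_k^*=1$, and so
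\[ z_i^*R(\xi,\eta)z_j=\sum_kR(z_k^*\xi z_i,\,z_k^*\eta z_j)=0 \]
for all $i,j$. Hence $R(\xi,\eta)=0$.
\end{proof}

\begin{proposition}\label{chi}
For $b\in\B_0$ the limit $\chi(b)=\lim_{\tau\to\infty}P_\tau(b)$ exists strongly on $\HH$ and lies in $M$. The map $\chi:\B_0\to M$ is a contractive homomorphism fixing $M$, and
\begin{equation}\label{key}
\partial_\xi m_\eta=m_{\ell_\xi^*\eta}-\chi(m_{\ell_\xi^*\eta})\qquad(\xi\in X_0,\ \eta\in Y_0).
\end{equation}
\end{proposition}

\begin{proof}
Lemma~\ref{split} for $\beta$ gives $\ell_\xi^*m_\eta=m_{\ell_\xi^*\eta}+(\partial'_\eta\ell_\xi)^*$ on $\KK$. Comparing with \eqref{both}, we find that
\[ m_{\ell_\xi^*\eta}-\partial_\xi m_\eta\in\A\cap\A^*=M . \]
Since $P_\tau(\partial_\xi m_\eta)\to0$, the limit $\chi(m_{\ell_\xi^*\eta})$ exists and \eqref{key} holds.

Now let $\eta\in Y_s$ and put $\eta_n=e_n^*\eta\in Y_s$. We have just seen that $\chi(m_{\eta_n})$ exists. By Lemma~\ref{normal} the contractions $e_n^*$ tend to $1$ weakly on $\KK$, hence strongly. So $|\eta-\eta_n|\to0$ strongly. By \eqref{polar},
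\[ \norm{P_\tau(m_\eta-m_{\eta_n})\omega}\le\sqrt s\,\norm{\,|\eta-\eta_n|\,\omega}\longrightarrow0\qquad(\omega\in\HH), \]
uniformly in $\tau$. Hence $\chi(m_\eta)$ exists and lies in $M$. The rest follows by norm density, since each $P_\tau$ is a contractive homomorphism fixing $M$.
\end{proof}

We call $\Phi$ \emph{centred} if $\chi(m_\eta)=0$ for all $\eta\in Y_0$.

\begin{proposition}\label{centre}
Suppose that $\Phi$ is not centred. Then there is a strongly continuous semigroup of isometries $W_s\in M$ with $\beta_s(x)W_s=W_sx$ for all $x\in M$. Moreover, there are $u,y\in\R$ such that $\Phi\circ(\gamma'_y\gamma_u)^{-1}$ is centred.
\end{proposition}

\begin{proof}
Lemma~\ref{integral}, applied to $\beta$ and $\chi$, gives a contraction semigroup $w_s\in M$ with
\[ xw_s=w_s\beta_s(x),\qquad\chi(m_\eta)=\int_0^\infty w_s\eta(s)\,ds . \]
The projection $w_0$ is central and nonzero, so $w_0=1$. Each $w_sw_s^*$ is central, so $w_sw_s^*=e^{-2\kappa s}$ for some $\kappa\ge0$.

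For $\mu\ge0$ with $\mu+\kappa>0$, define $\eta_\mu\in Y_0$ by $\eta_\mu(s)=e^{-\mu s}w_s^*$. Then $x\eta_\mu=\eta_\mu x$, $T_s^*\eta_\mu=e^{-\mu s}\eta_\mu w_s^*$ and $\eta_\mu^*\eta_\mu=(2\mu+2\kappa)^{-1}$. Therefore $\rho_\mu(a)=(2\mu+2\kappa)\eta_\mu^*a\eta_\mu$ defines a weak$^*$ continuous contractive homomorphism $\rho_\mu:\A\to M$, and
\begin{equation}\label{rho}
\rho_\mu(T_sx)=e^{-\mu s}w_sx,\qquad a^*\eta_\mu=\eta_\mu\rho_\mu(a)^* .
\end{equation}

\emph{Step 1: $\kappa=0$.} Otherwise $\rho_0$ is defined, and it extends $\chi$. By \eqref{key}, $\rho_0(\partial_\xi m_\eta)=0$ for all $\xi$ and $\eta$. By weak$^*$ continuity, $\rho_0\circ\partial_\xi=0$ on $\A$. But for $\xi=n1_{[0,1/n]}\otimes1$, formula \eqref{partial} gives $\partial_\xi S_{1/n}=e_n$, and $\rho_0(e_n)\to1$. This is a contradiction. So $\kappa=0$, and we can take $W_s=w_s^*$.

\emph{Step 2: a common disc.} Put $\eta=\eta_1$, $\rho=\rho_1$ and $v_t=\rho(S_t)$. Then $xv_t=v_t\alpha_t(x)$, so $v_tv_t^*=e^{-2\nu t}$ for some $\nu\geq0$. In fact $\nu>0$, because $v_tv_t^*=\rho(S_tv_t^*)$ and $S_tv_t^*\to0$ weak$^*$ as $t\to\infty$. Define $\xi\in X_0$ by $\xi(t)=v_t^*$. Then $a^*\xi=\xi\rho(a)^*$ for $a=S_tx$, and hence for all $a\in\A$. We compute
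\[ \rho(\ell_\xi)=\frac1{2\nu},\qquad\rho(m_\eta)=\frac12,\qquad\chi(m_\eta)=1 . \]
With \eqref{rho}, this gives $\ell_\xi^*\eta=\eta/(2\nu)$ and $m_\eta^*\xi=\xi/2$. So \eqref{both} and \eqref{key} yield, on $\HH$,
\[ \ell_\xi^*m_\eta=\frac1{2\nu}(m_\eta-1)+\frac12\ell_\xi^* . \]
In terms of $\theta=1-2\nu\ell_\xi$ and $\theta'=1-2m_\eta$, this says that $\theta^*\theta'=-1$.

The operators $S_tv_t^*$ commute with $M$. It follows that $\hat S_t=e^{\nu t}S_tv_t^*$ is a semigroup of isometries on $\HH$. Its resolvent at $\nu$ is $\ell_\xi=\int e^{-\nu t}\hat S_t\,dt$, so its Cayley transform $\theta$ is an isometry. Similarly $\theta'$ is an isometry on $\KK$. Thus $\theta$ and $\theta'$ are contractions, and $\theta^*\theta'=-1$ forces
\[ \theta'=-\theta . \]

\emph{Step 3: the correction.} The element $\gamma_u(\ell_\xi)$ is the resolvent of $\hat S$ at $\nu-iu$. By the resolvent identity, $\gamma_u(\theta)=\phi_u(\theta)$, where $\phi_u$ is the automorphism of the disc defined by
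\[ \frac{2\nu}{1-\phi_u(z)}=\frac{2\nu}{1-z}-iu . \]
The maps $\phi_u$ fix $1$ and act transitively on the rest of the unit circle. In the same way $\gamma'_y(\theta')=\phi'_y(\theta')$, for maps $\phi'_y$ with the same properties. Choose $y$ with $\phi'_y(-1)=i$ and $u$ with $\phi_u(-i)=-1$. For $\Gamma=\gamma'_y\gamma_u$ we have
\[ \Gamma(\theta')=-\phi_u(-\phi'_y(-\theta)). \]
Since $P_\tau(\theta)\to1$ in norm, $P_\tau(\Gamma(\theta'))\to1$. That is, $P_\tau(\Gamma(m_\eta))\to0$.

Replacing $\Phi$ by $\Phi\circ\Gamma^{-1}$ replaces $m_\eta$ by $\Gamma(m_\eta)$. Suppose that $\Phi\circ\Gamma^{-1}$ is not centred. As at the start of the proof, we get a contraction semigroup $\tilde w_s\in M$ with $\tilde w_0=1$ and $x\tilde w_s=\tilde w_s\beta_s(x)$, and
\[ 0=\lim_{\tau\to\infty}P_\tau(\Gamma(m_\eta))=\int_0^\infty e^{-s}\tilde w_sw_s^*\,ds . \]
But $\tilde w_sw_s^*$ is central, so it is a scalar semigroup $e^{-\lambda s}$ with $\mathrm{Re}\,\lambda\ge0$. The integral then equals $(1+\lambda)^{-1}\neq0$, a contradiction.
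\end{proof}

\begin{proposition}\label{commute}
If $\Phi$ is centred, then $P_\tau\gamma'_y=\gamma'_yP_\tau$ on $\A$ for all $\tau>0$ and $y\in\R$.
\end{proposition}

\begin{proof}
Fix $\tau$ and an orthonormal basis $(f_k)$ of $L^2(\R_+)$. Put $g_k(t)=\sqrt\tau\,e^{-\tau t/2}f_k(t)$, and regard $g_k$ as the element $g_k\otimes1$ of $X_0$. We claim that
\begin{equation}\label{reproduce}
a-P_\tau(a)=\sum_kS(g_k)\,\partial_{g_k}a\qquad(a\in\A).
\end{equation}
By the row version of \eqref{bound}, the row $(\ell_{a^*g_k})_k$ on $\HH$ has norm at most $\norm a\sum_n\sqrt\tau e^{-\tau n/2}$. This includes the row $(S(g_k))_k$, which is the case $a=1$. By \eqref{leib}, the column $(\partial_{g_k}a)_k$ is then bounded by a constant times $\norm a$. So the series converges weak$^*$, and its sum is weak$^*$ continuous in $a$. For $a=S_tx$, formula \eqref{partial} and Parseval's identity show that the sum is
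\[ \int_0^t\tau e^{-\tau r}S_rS_{t-r}x\,dr=(1-e^{-\tau t})a . \]
This proves \eqref{reproduce}.

For the rest of the proof we work on $\KK$, and symbols are taken with respect to $\beta$. Parseval's identity shows that
\[ C=1-\sum_kS(g_k)S(g_k)^*=1-\tau\int_0^\infty e^{-\tau t}S_tS_t^*\,dt \]
is a positive contraction. It lies in $B(L^2(\R_+))\bar\otimes M$, so it acts on $Y$. Let $\eta\in Y_c$. Since $\Phi$ is centred, \eqref{key} gives $\partial_{g_k}m_\eta=m_{S(g_k)^*\eta}$. By \eqref{reproduce} and Lemma~\ref{symbol},
\begin{equation}\label{Csymbol}
P_\tau(m_\eta)\text{ has symbol }C\eta .
\end{equation}
If $a=T_sx$, then $P_\tau(m_{a\eta})=P_\tau(a)P_\tau(m_\eta)$ has both $Ca\eta$ and $P_\tau(a)C\eta$ as symbol. Hence $Ca=P_\tau(a)C$ for these $a$, and so for all $a\in\A$. In particular $C$ commutes with $\pi'(M)$.

We show next that $C$ commutes with $D'$. For $\omega\in\KK$ put $(J\omega)(s)=T_s^*\omega$. Then $J\omega\in L^2(\R_+,\KK)$ exactly when $\omega$ is in the domain of $(D')^{1/2}$, and in that case $\norm{J\omega}=\norm{(D')^{1/2}\omega}$. Suppose that $\omega$ has compact support. If $b$ has symbol $\zeta$, then $b^*\omega=(\zeta^{\pi'})^*J\omega$. Take $\eta=f\otimes1$, with $f\in L^2(\R_+)$ of compact support, and put $\hat C=(\id\otimes\pi')(C)$. From $m_\eta^*C=CP_\tau(m_\eta)^*$ and \eqref{Csymbol} we get
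\[ \int_0^\infty\overline{f(s)}\,T_s^*C\omega\,ds=(f\otimes1_\KK)^*(1\otimes C)\hat C\,J\omega . \]
As $f$ is arbitrary, $JC\omega=(1\otimes C)\hat CJ\omega$. The operator $(1\otimes C)\hat C$ is selfadjoint, because $C$ commutes with $\pi'(M)$. So for $\omega_1,\omega_2$ of compact support,
\[ \langle C\omega_1,D'\omega_2\rangle=\langle JC\omega_1,J\omega_2\rangle=\langle J\omega_1,JC\omega_2\rangle=\langle D'\omega_1,C\omega_2\rangle . \]
Thus $Q'_sCQ'_s$ commutes with $Q'_sD'$ for every $s$, and hence $C$ commutes with $e^{iyD'}$.

By \eqref{Csymbol}, for $\eta\in Y_c$ the elements $P_\tau\gamma'_y(m_\eta)$ and $\gamma'_yP_\tau(m_\eta)$ have the same symbol $Ce^{iyD'}\eta$. So they are equal. These $m_\eta$ are weak$^*$ dense in $\A$, and the proposition follows.
\end{proof}

\begin{proposition}\label{linear}
If $\Phi$ is centred, then there is $c>0$ such that $\gamma'_y=\gamma_{cy}$ for all $y$.
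\end{proposition}

\begin{proof}
\emph{Step 1: an increasing process.} By Proposition~\ref{commute}, $b=\gamma'_y(S_t)$ satisfies $P_\tau(b)=e^{-\tau t}b$. This means that $e^{-\tau D}b=be^{-\tau(D+t)}$ for all $\tau>0$. Analytic continuation in $\tau$ gives $\gamma_u(b)=e^{iut}b$. Hence $\gamma$ and $\gamma'$ commute, and from now on the situation is symmetric in $\alpha$ and $\beta$.

By Lemma~\ref{eigen}, $\gamma'_y(S_t)\in S_tM$. Since $\gamma'$ is a weak$^*$ continuous group of isometries fixing $M$, we can write
\[ \gamma'_y(S_t)=S_te^{iyA_t} \]
for a selfadjoint operator $A_t$ affiliated with $M$. Applying $\gamma'_y$ to the relations $xS_t=S_t\alpha_t(x)$ and $S_{r+t}=S_tS_r$, we see that $e^{iyA_t}$ commutes with $\alpha_t(M)$ and that
\begin{equation}\label{cocycle}
e^{iyA_{r+t}}=\alpha_r(e^{iyA_t})\,e^{iyA_r} .
\end{equation}
It follows that the $A_t$ commute with one another. Also $e^{iyA_t}=S_t^*\gamma'_y(S_t)$ is weakly, hence strongly, continuous in $t$.

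Let $V_y$ be the operator on $\HH$ of multiplication by $r\mapsto e^{iyA_r}$. It commutes with $e^{iuD}$, and by \eqref{cocycle} it implements $\gamma'_y$. We take spectra with respect to the action $\mathrm{Ad}(e^{iuD}V_y)$ of $\R^2$. The spectrum of $S_t$ is $\{t\}\times\mathrm{sp}(A_t)$. The elements $T_sx$ have second spectral coordinate $s\geq0$ and span a weak$^*$ dense subspace, so $A_t\ge0$. Therefore all elements of $\A$ have spectrum in the quadrant $\R_+^2$.

We may regard the $A_t$ as random variables on one probability space. By \eqref{cocycle} they increase with $t$, and they are continuous in measure. Choose a version whose paths are increasing and right continuous.

\emph{Step 2: the derivative is constant.} By the theorems of Lebesgue and Fubini, for almost every $r$ the derivative $\dot A_r$ exists and is finite almost surely. For such $r$, \eqref{cocycle} gives
\[ \alpha_r(e^{iynA_{1/n}})\longrightarrow e^{iy\dot A_r}\quad\text{strongly.} \]
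As $\alpha_r$ is injective and normal, $e^{iynA_{1/n}}$ itself converges strongly. It commutes with $\alpha_{1/n}(x)$, and $\alpha_{1/n}(x)\to x$ strongly. So the limit is central, hence a scalar, and it does not depend on $r$. Thus there is a constant $c\in[0,\infty)$ such that $\dot A_r=c$ almost surely, for almost every $r$, and $nA_{1/n}\to c$ in measure. Since the paths increase, $A_t\geq ct$.

Symmetrically, $\gamma_u(T_s)=T_se^{iuA'_s}$, and there is $c'\in[0,\infty)$ with $nA'_{1/n}\to c'$ in measure and $A'_s\ge c's$.

Suppose that $c'>0$. The elements $T_sx$, and hence all elements of $\A$, have spectrum in the half plane $\{(t,s):t\ge c's\}$. Applied to $S_t$, this gives $A_t\le t/c'$. By \eqref{cocycle}, almost all paths of $A$ are Lipschitz, so $A_t=ct$. Hence $\gamma'_y=\gamma_{cy}$, and $c>0$ because $\gamma'$ is not trivial. If $c>0$, we reach the same conclusion by symmetry.

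\emph{Step 3: $c$ and $c'$ cannot both vanish.} Suppose that they do. For $\epsilon=1/n$, let $q_n$ and $q'_n$ be the spectral projections of $A_\epsilon$ and $A'_\epsilon$ for the interval $[0,\epsilon/2]$. Then $q_n\to1$ and $q'_n\to1$ strongly. On $\HH$ consider
\[ Z_n=(S_\epsilon q_n)^*\,T_\epsilon q'_n . \]
The spectrum of $S_\epsilon q_n$ lies in $\{\epsilon\}\times[0,\epsilon/2]$, and that of $T_\epsilon q'_n$ lies in $[0,\epsilon/2]\times\{\epsilon\}$. So the spectrum of $Z_n$ lies in $[-\epsilon,-\epsilon/2]\times[\epsilon/2,\epsilon]$.

On the other hand, each $q_nS_\epsilon^*S_tx$ belongs to $\A$ or to $\A^*$. Hence $Z_n$ is in the weak$^*$ closure of $\A+\A^*$, and its spectrum lies in $\R_+^2\cup(-\R_+^2)$. The two sets are disjoint, so $Z_n=0$. But $S_\epsilon q_n$ and $T_\epsilon q'_n$ both tend strongly to $1$ on $\HH$ (for $T_\epsilon$ we use Lemma~\ref{normal}). So $Z_n\to1$ weakly, a contradiction.
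\end{proof}

\begin{theorem}\label{main}
Let $\alpha$ and $\beta$ be $E_0$-semigroups on factors $M$ and $N$ with separable preduals. The algebras $M\rtimes_\alpha\R_+$ and $N\rtimes_\beta\R_+$ are isometrically isomorphic if and only if $\alpha$ is cocycle conjugate to $\beta^c$ for some $c>0$.

Moreover, let $M$ be infinite dimensional and let $\Phi$ be any isometric isomorphism between the two algebras. Write $\gamma^\alpha$ and $\gamma^\beta$ for their gauge groups.
\begin{itemize}
\item[(1)] $\Phi$ is a weak$^*$ homeomorphism.
\item[(2)] There are $u,y\in\R$ and $c>0$ such that $\Phi\gamma^\alpha_u\Phi^{-1}\gamma^\beta_y\Phi$ maps $S_tM$ onto $S_{ct}N$ for every $t\ge 0$.
\item[(3)] If $N$ contains no strongly continuous semigroup of isometries $W_s$ with $\beta_s(x)W_s=W_sx$ for all $x\in N$, then (2) holds with $u=y=0$.
\end{itemize}
\end{theorem}

\begin{proof}
A dilation of $\R_+$ gives a unitary equivalence between the algebras of $\beta$ and $\beta^c$. Suppose that $\beta_t=\mathrm{Ad}\,U_t\circ\alpha_t$ for a cocycle $U$. Conjugation by the multiplication operator $r\mapsto U_r$ carries $\pi(x)$ to $\pi'(x)$ and $S_t$ to $T_t\pi'(U_t)$. So it carries one algebra onto the other. This proves sufficiency.

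For necessity, we have seen that $M\cong N$. If $M$ is a matrix algebra, both semigroups are implemented by one-parameter unitary groups, so they are cocycle conjugate. Assume then that $M$ is infinite dimensional.

Part (1) is Lemma~\ref{normal}. By Proposition~\ref{centre}, some isomorphism of the form given in (2) is centred, and under the hypothesis of (3) $\Phi$ itself is centred. Use the centred isomorphism to identify the two algebras. By Proposition~\ref{linear} and Lemma~\ref{eigen}, $S_tM=T_{ct}M$ for all $t$. This proves (2) and (3).

Write $T_{ct}=S_tz_t$ and $S_t=T_{ct}z'_t$ with $z_t,z'_t\in M$. These are mutually inverse contractions, hence unitaries, and $z_t=S_t^*T_{ct}$ is weakly continuous in $t$. The relations $xT_{ct}=T_{ct}\beta_{ct}(x)$ and $T_{c(r+t)}=T_{ct}T_{cr}$ become
\[ \alpha_t(x)z_t=z_t\beta_{ct}(x),\qquad z_{r+t}=\alpha_r(z_t)z_r . \]
So $U_t=z_t^*$ is a cocycle for $\alpha$, and $\beta_{ct}=\mathrm{Ad}\,U_t\circ\alpha_t$.
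\end{proof}

\section{Product Systems}

Let $E$ be a product system in the sense of Arveson \cite{ArvBook}. This is a measurable family of separable Hilbert spaces $E_t$, $t>0$, with an associative multiplication that identifies $E_t\otimes E_r$ with $E_{t+r}$. Put $E^c_t=E_{ct}$. Integrable sections of $E$ act on $L^2(E)$ by left convolution. The \emph{tensor algebra} $\TT(E)$ is the norm closure of these convolution operators, and the \emph{Hardy algebra} $H^\infty(E)$ is their weak$^*$ closure.

An $E_0$-semigroup $\alpha$ on $B(H)$, with $\dim H=\infty$, has the product system
\[ \{v\in B(H):\alpha_t(x)v=vx\text{ for all }x\in B(H)\},\qquad t>0, \]
with operator multiplication. We use two theorems of Arveson. Every product system arises in this way, up to isomorphism \cite{ArvIV}. Two such semigroups are cocycle conjugate if and only if their product systems are isomorphic \cite{ArvBook}.

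Given $E$, choose $\alpha$ whose product system is the opposite of $E$. Let $p$ be the projection onto a unit vector $h\in H$. The map $v\mapsto vh$ is a unitary from $E_t$ onto $\alpha_t(p)H$. It identifies $L^2(E)$ with $p\HH$, and also with $pXp$. For $v\in E_t$ and $w\in E_r$ we have $\alpha_r(vp)wh=wvh$, so $S_tvp$ acts on $L^2(E)$ as left multiplication by $v$. Consequently
\[ H^\infty(E)=p\A p,\qquad\TT(E)=\overline{\ell(pX_0p)}^{\,\norm{\cdot}}, \]
and $\A$ is the algebra of all bounded infinite matrices over $H^\infty(E)$.

\begin{theorem}\label{product}
For product systems $E$ and $F$ the following are equivalent.
\begin{itemize}
\item[(1)] $\TT(E)$ and $\TT(F)$ are completely isometrically isomorphic.
\item[(2)] $H^\infty(E)$ and $H^\infty(F)$ are completely isometrically isomorphic.
\item[(3)] $E$ is isomorphic to $F^c$ for some $c>0$.
\end{itemize}
\end{theorem}

\begin{proof}
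Choose $\alpha$ and $\beta$ as above for $E$ and $F$. An isomorphism as in (3) induces a unitary from $L^2(E)$ onto $L^2(F)$ that implements (1) and (2).

Assume (2). Applying the isomorphism to matrix entries gives a unital complete isometry of $B(H)\rtimes_\alpha\R_+$ onto $B(H)\rtimes_\beta\R_+$. A surjective unital complete isometry between unital operator algebras is multiplicative \cite{BLM}. Now (3) follows from Theorem~\ref{main}.

It remains to prove that (1) implies (2). Identify the two tensor algebras, and call the resulting algebra $\B$. On neither space does $\B$ contain a nonzero scalar, by the first limit in Lemma~\ref{split}. By Meyer's theorem \cite{Mey}, the identification is completely isometric on the unitizations. For $a,d\in\B$, the inequality $a^*a\le d+d^*$ is expressed by the norms of the columns with entries $1-\epsilon d$ and $\sqrt\epsilon\,a$. So it holds on $L^2(E)$ if and only if it holds on $L^2(F)$.

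Let $\xi\in pX_0p$ and $\eta\in pY_0p$. By the last part of Lemma~\ref{split}, $\partial_\xi$ and $\partial'_\eta$ map $\B$ into itself. Hence the second paragraph of the proof of Lemma~\ref{transfer} applies, with $\alpha$ and $\beta$ interchanged. It shows that
\begin{equation}\label{last}
a^*m_\eta=m_{a^*\eta}+(\partial'_\eta a)^*\qquad\text{on }L^2(E)
\end{equation}
for $a=\ell_\xi$. By norm density, \eqref{last} holds for all $a\in\B$.

Let $a_i$ be a bounded net in $\B$ that tends weak$^*$ to $0$ on $L^2(E)$. Let $\eta\in L^2(F)$ be supported in $[0,s]$, and let $\zeta$ be a weak cluster point of $a_i^*\eta$. The map $m$ is bounded on the Hilbert space $pY_sp$, so it is weakly continuous there. Passing to the limit in \eqref{last} along a subnet, we get
\[ m_\zeta\in H^\infty(E)\cap H^\infty(E)^*=\C1 . \]
As $m_\zeta\in\B$, it follows that $m_\zeta=0$, and so $\zeta=0$. Thus $a_i\to0$ weak$^*$ on $L^2(F)$.

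By symmetry, the two weak$^*$ uniformities agree on bounded subsets of $\B$. By Lemma~\ref{symbol}(2), the unit balls of the matrix algebras over $\B$ are weak$^*$ dense in those over $H^\infty(E)$ and over $H^\infty(F)$. The identification therefore extends to a weak$^*$ continuous complete isometry of $H^\infty(E)$ onto $H^\infty(F)$. The extension is multiplicative, because multiplication is separately weak$^*$ continuous.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Arv67} W. Arveson, \emph{Operator algebras and measure preserving automorphisms}, Acta Math. 118 (1967), 95--109.

\bibitem{Arv74} W. Arveson, \emph{On groups of automorphisms of operator algebras}, J. Funct. Anal. 15 (1974), 217--243.

\bibitem{ArvIV} W. Arveson, \emph{Continuous analogues of Fock space IV: essential states}, Acta Math. 164 (1990), 265--300.

\bibitem{ArvBook} W. Arveson, \emph{Noncommutative Dynamics and $E$-Semigroups}, Springer, 2003.

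\bibitem{BLM} D. Blecher and C. Le Merdy, \emph{Operator Algebras and Their Modules}, Oxford University Press, 2004.

\bibitem{DKak} K. Davidson and E. Kakariadis, \emph{Conjugate dynamical systems on $C^*$-algebras}, Int. Math. Res. Not. (2014), 1289--1311.

\bibitem{DKat} K. Davidson and E. Katsoulis, \emph{Isomorphisms between topological conjugacy algebras}, J. Reine Angew. Math. 621 (2008), 29--51.

\bibitem{DRS} K. Davidson, C. Ramsey and O. Shalit, \emph{The isomorphism problem for some universal operator algebras}, Adv. Math. 228 (2011), 167--218.

\bibitem{HS} M. Hartz and O. Shalit, \emph{Tensor algebras of subproduct systems and noncommutative function theory}, arXiv:2212.12729.

\bibitem{Hir} I. Hirshberg, \emph{$C^*$-algebras of Hilbert module product systems}, J. Reine Angew. Math. 570 (2004), 131--142.

\bibitem{KK} E. Katsoulis and D. Kribs, \emph{Isomorphisms of algebras associated with directed graphs}, Math. Ann. 330 (2004), 709--728.

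\bibitem{KR} E. Katsoulis and C. Ramsey, \emph{The isomorphism problem for tensor algebras of multivariable dynamical systems}, arXiv:2101.07834.

\bibitem{Mey} R. Meyer, \emph{Adjoining a unit to an operator algebra}, J. Operator Theory 46 (2001), 281--288.

\bibitem{Muh} P. Muhly, \emph{Isometries of ergodic Hardy spaces}, Israel J. Math. 36 (1980), 50--74.

\bibitem{MS} P. Muhly and B. Solel, \emph{On the Morita equivalence of tensor algebras}, Proc. London Math. Soc. 81 (2000), 113--168.

\bibitem{SS} O. Shalit and B. Solel, \emph{Subproduct systems}, Doc. Math. 14 (2009), 801--868.

\bibitem{Sol} B. Solel, \emph{You can see the arrows in a quiver operator algebra}, J. Aust. Math. Soc. 77 (2004), 111--122.

\bibitem{Voi} D. Voiculescu, \emph{The coalgebra of the free difference quotient and free probability}, Int. Math. Res. Not. (2000), 79--106.

\end{thebibliography}

\end{document}
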